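\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^2_{\mathbb{C}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the line estimates]{A short proof of the estimates for the number of lines in the limit set of a subgroup of $PSL(3,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrera, Cano and Navarrete showed that each of the usual limit sets of an infinite discrete subgroup of $PSL(3,\C)$ contains $1$, $2$, $3$ or infinitely many complex lines, and that the largest number of them in general position is $1$, $2$, $3$, $4$ or $\infty$. We give a short proof which starts from the definitions. We also give a short proof of their description of the limit set in terms of the cyclic subgroups.
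\end{abstract}

\maketitle

\section*{Introduction}

A discrete group $\Gamma\subset PSL(3,\C)$ has several natural domains of discontinuity in $\PP$: the equicontinuity set $Eq(\Gamma)$, Kulkarni's region $\Omega(\Gamma)=\PP\setminus\Lambda(\Gamma)$, and the maximal regions of proper discontinuity, see \cite{bcn11,cs,kul}. They may differ from each other, and from the complement of
\[
C(\Gamma)=\overline{\bigcup_{\gamma\in\Gamma}\Lambda(\langle\gamma\rangle)}.
\]
For an open set $\Omega$, write $Li(\Omega)$ for the number of complex lines contained in $\PP\setminus\Omega$, and $LiG(\Omega)$ for the supremum of the sizes of families of such lines in general position. The aim of this note is to simplify the proofs of the following theorems of Barrera, Cano and Navarrete \cite{bcn10}.

\begin{theorem}\label{t:1}
Let $\Gamma\subset PSL(3,\C)$ be an infinite discrete group. Let $\Omega$ be $Eq(\Gamma)$, $\Omega(\Gamma)$, a maximal region of proper discontinuity, or $\PP\setminus C(\Gamma)$. Then $Li(\Omega)\in\{1,2,3,\infty\}$. If $Li(\Omega)=3$, the three lines are in general position.
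\end{theorem}

\begin{theorem}\label{t:2}
For the same $\Gamma$ and $\Omega$, one has $LiG(\Omega)\in\{1,2,3,4,\infty\}$. In the last case $\PP\setminus\Omega$ contains an infinite family of lines in general position.
\end{theorem}

The same tools give the third theorem of \cite{bcn10}.

\begin{theorem}\label{t:3}
Let $\Gamma\subset PSL(3,\C)$ be a Kleinian group such that $LiG(\Omega)\geq3$ for every maximal region of proper discontinuity $\Omega$. Then $\Omega(\Gamma)=Eq(\Gamma)$, and this is the largest region of proper discontinuity. Moreover, $\Lambda(\Gamma)$ is a union of lines and equals $C(\Gamma)$.
\end{theorem}

Some hypotheses are left tacit in the statements of \cite{bcn10}. The group must be infinite, since both numbers are $0$ for a finite group. In Theorem \ref{t:3}, the conditions ``Kleinian'' and ``in general position'' are those of the corollary from which \cite{bcn10} deduces the theorem, and we show that it fails without either of them.

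Theorems \ref{t:1} and \ref{t:2} were published in \cite{bcn16}, which is the reference for them in recent work \cite{bcns1,bcns2}. That version also has a supplement on perfect sets of lines, which is not in \cite{bcn10} and is not treated here. The proof in \cite{bcn10} handles the values of $LiG$ separately, using Jordan forms and induced M\"obius groups. It then determines the number and position of the \emph{vertices}, the points lying on infinitely many of the lines. The existence of a first line is quoted from \cite{cs} and rests on the classification of cyclic groups \cite{nav}.

We keep from \cite{bcn10} the vertices and the passage to a subgroup of finite index fixing them. Parts (1) and (3) of Proposition \ref{p:three} also have counterparts there. The savings are the following.
\begin{itemize}
\item Finitely many lines, if more than three, include three concurrent ones. This situation is dual to that of three collinear vertices, and one lemma on the maps $z\mapsto az+b$ handles both.
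\item The vertices need not be determined. A counterexample to Theorem \ref{t:2} produces at once a fixed point and an invariant line missing it.
\item The first line comes from an arbitrary divergent sequence, so no classification of elements is used.
\item In Theorem \ref{t:3}, the choice of a minimal invariant subspace replaces the case analysis and the classification of M\"obius groups without loxodromic elements.
\end{itemize}
The facts on pseudo-projective limits that we need (Lemma \ref{l:blow}, Proposition \ref{p:eq} and Lemma \ref{l:pull}) are in substance due to \cite{bcn11,kul}, and we include their proofs. The only result quoted in the proofs of the three theorems is Schur's theorem on torsion linear groups, and it is needed only for the set $\PP\setminus C(\Gamma)$.

Section \ref{s:prel} fixes the notation and compares the different domains. Theorems \ref{t:1} and \ref{t:2} are proved in Section \ref{s:count}, and Theorem \ref{t:3} in Section \ref{s:limit}. Section \ref{s:ex} has two examples concerning the hypotheses.

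\section{Preliminaries and Notations}\label{s:prel}

Throughout, $\Gamma\subset PSL(3,\C)$ is an infinite discrete group, and $(\gamma_n)$ denotes a sequence of \emph{distinct} elements of $\Gamma$.

\subsection{Projective Geometry}
Lines are complex projective lines; they are the points of the dual plane. A family of lines is in \emph{general position} if no three are concurrent. A projective transformation that fixes three points of a line fixes the line pointwise. One that preserves each of four lines in general position is the identity.

The compact space $SP(3,\C)=(M(3,\C)\setminus\{0\})/\C^*$ of \emph{pseudo-projective maps} contains $PSL(3,\C)$. For $S\in SP(3,\C)$, let $\Ker S$ and $\Ima S$ be the projectivized kernel and image. We use the same letter for a map and for a matrix representing it, and when $\gamma_n\to S$ we scale the matrices so that they converge too. Then
\begin{equation}\label{e:conv}
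x_n\to x\notin\Ker S\quad\Longrightarrow\quad\gamma_nx_n\to Sx.
\end{equation}

Let $\Lim(\Gamma)$ be the set of limits of sequences $(\gamma_n)$. As $\Gamma$ is discrete, these are the singular elements of the closure of $\Gamma$. Thus $\Lim(\Gamma)$ is non-empty, compact, and invariant under left and right multiplication by $\Gamma$. Hence the \emph{Myrberg limit set}
\[
K=K(\Gamma)=\bigcup_{S\in\Lim(\Gamma)}\Ker S
\]
is closed and $\Gamma$-invariant. If $G\subset\Gamma$ has finite index, then $K(G)=K$, because every sequence has a subsequence in one coset $\gamma G$, and $\Ker\gamma S=\Ker S$.

If $\gamma_n\to S$, then along a subsequence $\gamma_n^{-1}$ converges to some $T\in\Lim(\Gamma)$, which we call a \emph{companion} of $S$. The matrices $ST$ and $TS$ are singular and are limits of scalar matrices, so they vanish:
\begin{equation}\label{e:comp}
\Ima T\subset\Ker S,\qquad\Ima S\subset\Ker T.
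\end{equation}
In particular $S$ or $T$ has rank one, that is, its kernel is a line.

\subsection{Discontinuous Actions on $\PP$}
Write $x\sim y$ if $\gamma_nx_n\to y$ for some $(\gamma_n)$ and some $x_n\to x$. This is the dynamical relation, as used in \cite{fr}. The action on an invariant open set $\Omega$ is \emph{properly discontinuous} if, for each compact $Q\subset\Omega$, only finitely many $\gamma\in\Gamma$ satisfy $\gamma Q\cap Q\neq\emptyset$. Equivalently, there are no $x,y\in\Omega$ with $x\sim y$. A non-empty set $\Omega$ of this kind is a \emph{region of proper discontinuity}, or briefly a \emph{region}. The group is \emph{Kleinian} if it has a region.

\begin{definition}
The \emph{equicontinuity set} $Eq(\Gamma)$ consists of the points having a neighborhood on which $\Gamma$ is a normal family.
\end{definition}

\begin{definition}[See \cite{kul}]
A \emph{cluster point} of $\Gamma Q$ is a limit of points $\gamma_nx_n$ with $x_n\in Q$. Let $L_0$, $L_1$, $L_2$ be the closures of the following sets, respectively: the points with infinite stabilizer; the cluster points of the orbits $\Gamma z$ with $z\notin L_0$; the cluster points of the sets $\Gamma Q$ with $Q$ compact and disjoint from $L_0\cup L_1$. Put $\Lambda(\Gamma)=L_0\cup L_1\cup L_2$ and $\Omega(\Gamma)=\PP\setminus\Lambda(\Gamma)$.
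\end{definition}

\begin{lemma}\label{l:blow}
Let $\gamma_n\to S$ and $x\in\Ker S$. After passing to a subsequence, there is a line all of whose points, with at most one exception, have the form $\lim\gamma_nx_n$ with $x_n\to x$.
\end{lemma}

\begin{proof}
Take a line $m$ with $m\cap\Ker S=\{x\}$. Then $S$ maps $m\setminus\{x\}$ to a single point $q$. We may assume that $\gamma_nm$ converges to a line $m'$. Given $y\in m'\setminus\{q\}$, choose $x_n\in m$ with $\gamma_nx_n\to y$. By \eqref{e:conv}, no subsequence of $(x_n)$ converges to a point other than $x$.
\end{proof}

\begin{proposition}\label{p:eq}
The following statements hold.
\begin{enumerate}
\item $Eq(\Gamma)=\PP\setminus K$.
\item $\Gamma$ acts properly discontinuously on $Eq(\Gamma)$ and on $\Omega(\Gamma)$.
\item $\Lambda(\Gamma)\subset K$ and $C(\Gamma)\subset K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{e:conv}, $\Gamma$ is normal off $K$. If $\gamma_n\to S$ and $x\in\Ker S$, Lemma \ref{l:blow} shows that no subsequence converges uniformly near $x$.

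(2) Suppose that $x_n\to x$ and $\gamma_nx_n\to y\notin K$. We may assume $\gamma_n\to S$ and $\gamma_n^{-1}\to T$. Applying \eqref{e:conv} to $\gamma_n^{-1}$ gives
\begin{equation}\label{e:back}
x=Ty=\lim\gamma_n^{-1}y.
\end{equation}
So $x\in K$ by \eqref{e:comp}, which settles the case of $Eq(\Gamma)$. A point $x\in\Omega(\Gamma)$ has a compact neighborhood disjoint from $L_0\cup L_1$, so $x\sim y$ implies $y\in L_2$.

(3) If $\gamma_nz\to y\in Eq(\Gamma)$, then $z\in Eq(\Gamma)$ and $z\sim y$, contrary to (2). Hence $L_0\cup L_1\subset K$. If $y\notin K$ is a cluster point of $\Gamma Q$ with $Q$ compact, then $x\sim y$ for some $x\in Q$, and $x\in L_1$ by \eqref{e:back}. Hence $L_2\subset K$. Finally, $\Lambda(\langle\gamma\rangle)$ is empty if $\gamma$ has finite order, and otherwise lies in $K(\langle\gamma\rangle)\subset K$.
\end{proof}

\section{Counting Lines}\label{s:count}

Let $\Omega$ be any of the sets in Theorem \ref{t:1}, and put $X=\PP\setminus\Omega$. This closed invariant set has two properties:
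\begin{itemize}
\item[(a)] $X$ contains the fixed points of every element of infinite order.
\item[(b)] If $K\subset X$, then $X=K$.
\end{itemize}
Property (a) follows from proper discontinuity or, for $C(\Gamma)$, from the definition of $L_0$. For a maximal region, (b) holds because $K\subset X$ means that $\Omega$ lies in the region $Eq(\Gamma)$. In the other three cases $X\subset K$ by Proposition \ref{p:eq}.

\begin{lemma}\label{l:one}
The set $X$ contains a line.
\end{lemma}

\begin{proof}
Suppose first that the action on $\Omega$ is properly discontinuous. Take $S\in\Lim(\Gamma)$ of rank one. Either the line $\Ker S$ lies in $X$, or it contains a point $x\in\Omega$. In the second case every $y$ with $x\sim y$ lies in the closed set $X$, so $X$ contains the line given by Lemma \ref{l:blow}.

There remains $X=C(\Gamma)$. By the first case, applied to $\Omega(\langle\gamma\rangle)$, it suffices to find $\gamma\in\Gamma$ of infinite order. Schur's theorem \cite[\S36]{cr} says that a torsion subgroup of $GL(n,\C)$ has an abelian subgroup of finite index. The latter is diagonalizable with eigenvalues of modulus one, so a discrete torsion subgroup of $SL(3,\C)$ is finite. Thus $\Gamma$ is not a torsion group.
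\end{proof}

\begin{lemma}\label{l:pull}
Let $Y\subset\PP$ be closed and $\Gamma$-invariant, and let $S\in\Lim(\Gamma)$. If some line in $Y$ does not contain $\Ima S$, then $\Ker S$ is contained in a line in $Y$. In particular, if $Y$ contains three lines in general position, then every point of $K$ lies on a line in $Y$.
\end{lemma}

\begin{proof}
Let the line be $\{\xi=0\}$, where $\xi$ is a linear form, and let $\gamma_n\to S$. Since $\xi S\neq0$, the lines $\{\xi\gamma_n=0\}\subset Y$ converge to the line $\{\xi S=0\}$, which contains $\Ker S$.
\end{proof}

The next lemma is proved just as for discrete groups of affine maps of $\C$.

\begin{lemma}\label{l:dil}
Let $G$ be a discrete group of maps $z\mapsto az+b$ of $\C^2$, where $a\in\C^*$ and $b\in\C^2$. Then either $G$ fixes a point of $\C^2$, or its translations form a subgroup of finite index.
\end{lemma}

\begin{proof}
The multiplier $a$ is a homomorphism whose kernel consists of the translations. If the kernel is trivial, then $G$ is abelian, so it fixes the unique fixed point of any of its non-trivial elements. Otherwise the translation vectors form a non-zero discrete group $A\subset\C^2$, and conjugation gives $aA=A$ for each multiplier $a$. The multipliers therefore permute the finitely many shortest non-zero vectors of $A$. They do so freely, so there are finitely many multipliers.
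\end{proof}

\begin{proposition}\label{p:three}
Let $G\subset\Gamma$ be a subgroup of finite index.
\begin{enumerate}
\item If $G$ fixes three collinear points, then $Li(\Omega)=1$.
\item If $G$ preserves each of three concurrent lines, then $Li(\Omega)\in\{1,\infty\}$.
\item If $G$ fixes a point $p$ and preserves a line $\ell\not\ni p$, then $LiG(\Omega)\leq3$ or $X=\PP$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The group fixes a line $\ell$ pointwise, so it acts on $\PP\setminus\ell=\C^2$ by maps $z\mapsto az+b$. By Lemma \ref{l:dil} we may assume that $G$ consists of translations, or else of maps $z\mapsto az$. The elements of $\Lim(G)$ have the form $\left(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right)$ with $b\in\C^2$ in the first case, and are $\diag(1,1,0)$ and $\diag(0,0,1)$ in the second. So $K=K(G)$ is $\ell$ or $\ell\cup\{0\}$, respectively. In both cases $K$ is fixed pointwise by an element of infinite order. By (a) and (b), $X=K$.

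(2) Let $p$ be the common point. In the dual plane $G$ fixes three collinear points. Thus it preserves every line through $p$, and Lemma \ref{l:dil} applies to its action on the affine plane of lines missing $p$. If $G$ preserves such a line, it fixes it pointwise, and (1) applies.

Otherwise we may assume that $G$ acts on that affine plane by translations. In coordinates with $p=[0:0:1]$, this means that $G$ consists of the maps
\[
[z:t]\longmapsto[z:t+\phi(z)],\qquad z\in\C^2,\ t\in\C,
\]
where $\phi$ ranges over an additive group of linear forms. By (a), the line $\{\phi(z)=0\}$ lies in $X$ whenever $\phi\neq0$. If all the forms are proportional, $G$ fixes this line pointwise and (1) applies. If two forms $\phi,\psi$ are linearly independent, the forms $\phi+n\psi$, $n\in\Z$, give infinitely many lines in $X$.

(3) Suppose $LiG(\Omega)\geq4$. Then $X=K=K(G)$ by Lemma \ref{l:pull} and (b), and $X$ contains a line $m\neq\ell$ which misses $p$. Each $x\in m\setminus\ell$ lies in $\Ker S$ for some $S\in\Lim(G)$. The matrix $S$ preserves the splitting of $\C^3$ defined by $p$ and $\ell$, so it kills both components of a vector representing $x$. As $x\notin\ell$, this gives $p\in\Ker S$. Hence the line joining $p$ to $x$ lies in $X$. These lines have dense union, so $X=\PP$.
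\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
By Lemma \ref{l:one}, $Li(\Omega)\geq1$. If $X$ contains finitely many lines, a subgroup $G$ of finite index preserves each of them. By Proposition \ref{p:three}(2), no three are concurrent. Since $G$ is not trivial, there are at most three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
By Lemma \ref{l:one}, $LiG(\Omega)\geq1$. Suppose that $X$ contains five lines in general position, but no infinite family in general position. Then $X\neq\PP$, as the tangents to a smooth conic form such a family.

Add lines of $X$ to the given five, one at a time, keeping general position. The process stops, and then every line in $X$ meets the finite set $N$ of intersection points of the chosen lines. Call a point a \emph{vertex} if it lies on infinitely many lines in $X$. It follows that all vertices belong to $N$, and that only finitely many lines in $X$ contain no vertex. Since $Li(\Omega)=\infty$ by Theorem \ref{t:1}, there is at least one vertex. The group $\Gamma$ permutes the vertices, and also the lines in $X$ without a vertex. Let $G$ be a subgroup of finite index that preserves each of these points and lines.

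If there are three vertices, they are not collinear by Proposition \ref{p:three}(1), so one of them lies off the line joining the other two. If there are at most two vertices, at most four of the five given lines pass through a vertex, so one of them contains no vertex. In both cases $G$ fixes a point and preserves a line missing it. This contradicts Proposition \ref{p:three}(3).
\end{proof}

\section{The Limit Set}\label{s:limit}

\begin{lemma}\label{l:prox}
If $S\in\Lim(\Gamma)$ has rank one and $\Ima S\not\subset\Ker S$, then $\Ima S\cup\Ker S\subset C(\Gamma)$.
\end{lemma}

\begin{proof}
We may scale $S$ to be a projection, with eigenvalues $1,0,0$. Let $\gamma_n\to S$. For large $n$, the matrix $\gamma_n$ has a simple eigenvalue of strictly largest modulus, and the corresponding spectral projection tends to $S$. Let the point $p_n$ be its image and the line $\ell_n$ its kernel. It suffices to show that $\{p_n\}\cup\ell_n\subset\Lambda(\langle\gamma_n\rangle)$.

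Fix $n$, and let $L_0,L_1,L_2$ refer to $\langle\gamma_n\rangle$. On $\PP\setminus\ell_n=\C^2$, with origin $p_n$, the map $\gamma_n$ is a linear map $A$ with $A^k\to0$ as $k\to+\infty$. Hence $p_n\in L_0$ and $L_0\cup L_1\subset\{p_n\}\cup\ell_n$. For $v\neq0$, the points $x_k=A^kv/|A^kv|$ lie on the unit sphere, and $A^{-k}x_k=v/|A^kv|$ tends to the point of $\ell_n$ in the direction $v$. So $\ell_n\subset L_2$.
\end{proof}

In the next proof we replace $S$ by $\gamma S$ in order to move its image off its kernel. This is a standard way of producing proximal elements, compare \cite{ams}.

\begin{proposition}\label{p:C}
If $K\neq\PP$ and $K$ contains three lines in general position, then $C(\Gamma)=K$.
\end{proposition}

\begin{proof}
We must show $K\subset C(\Gamma)$. By Lemma \ref{l:pull}, we may assume that $C(\Gamma)$ does not contain three lines in general position. Then the intersection of the lines in $C(\Gamma)$ is a non-empty invariant projective subspace. Let $P$ be a minimal non-empty invariant projective subspace of it.

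We claim that $P\subset\Ker S$ for every $S\in\Lim(\Gamma)$ of rank one. If not, the point $q=\Ima S$ lies in $P$ by \eqref{e:conv}. Its orbit spans $P$ by minimality, so $\gamma q\notin\Ker S$ for some $\gamma\in\Gamma$. Lemma \ref{l:prox}, applied to $\gamma S$, shows that the line $\Ker S$ lies in $C(\Gamma)$. It therefore contains $P$, a contradiction.

Let $E$ be the union of the kernels of the elements of rank one in $\Lim(\Gamma)$. It is non-empty, closed and invariant, and by the claim it is a union of lines through a point $p\in P$. The set $K$ contains a line missing $p$. If this line were contained in $E$, we would have $E=\PP$. Hence $K\setminus E\neq\emptyset$.

Let $x$ be any point of $K\setminus E$. Then $\{x\}=\Ker S$ for some $S\in\Lim(\Gamma)$ of rank two. By Lemma \ref{l:pull} with $Y=E$, every line in $E$ contains the line $\Ima S$, so $E=\Ima S$. By \eqref{e:comp}, a companion of $S$ has image $x$ and kernel $E$. Lemma \ref{l:prox} gives $\{x\}\cup E\subset C(\Gamma)$. As $x$ was arbitrary, $K\subset C(\Gamma)$.
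\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
The hypothesis excludes finite groups. The union of a chain of regions is a region, so every region lies in a maximal one. By Lemma \ref{l:pull} and (b), every maximal region equals $Eq(\Gamma)$. Since $\Gamma$ is Kleinian, $Eq(\Gamma)$ is non-empty and is the largest region. By Proposition \ref{p:eq}, $\Omega(\Gamma)$ is a region containing it, so the two agree. Thus $\Lambda(\Gamma)=K\neq\PP$, and this set contains three lines in general position. It is a union of lines by Lemma \ref{l:pull}, and it equals $C(\Gamma)$ by Proposition \ref{p:C}.
\end{proof}

\section{Examples}\label{s:ex}

All the values in Theorems \ref{t:1} and \ref{t:2} occur, see \cite{bcn10,bcn4}. The following examples, which are not used above, explain the wording of Theorem \ref{t:3}.

\subsection{A Group With Infinitely Many Lines Outside Every Region}
We use the Inoue group, which also appears in \cite{bcn10}. Let $M\in SL(3,\Z)$ have an eigenvalue $\alpha>1$ with real eigenvector $(a_1,a_2,a_3)$, and a non-real eigenvalue $\beta$ with eigenvector $(b_1,b_2,b_3)$. Then $|\beta|<1$. Let $\Gamma$ be generated by $g(w,z)=(\alpha w,\beta z)$ and the translations by the vectors $(a_j,b_j)$. It acts properly discontinuously on $\mathbb{H}\times\C$, where $\mathbb{H}$ is the upper half plane, see \cite{in}.

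Since $g^n(\alpha^{-n}w,z)=(w,\beta^nz)$, we have $(0,z)\sim(w,0)$ for all $w,z$. Hence every region $\Omega$ misses one of the two axes and all its translates, and $Li(\Omega)=\infty$. On the other hand, $\{z=0\}$ is the kernel of $\lim g^{-n}$. The additive group generated by the $b_j$ spans $\C$ over $\mathbb{R}$ and is stable under multiplication by $\beta$, so it is dense. Therefore $K=\PP$ and $Eq(\Gamma)=\emptyset$. So $LiG$ cannot be replaced by $Li$ in Theorem \ref{t:3}.

\subsection{A Group Without Regions}
Let $\Gamma$ consist of the maps
\[
\gamma_{a,b,c}(z,w)=\bigl(z+aw+c+\tfrac12ab,\ w+b\bigr),
\]
where $a=r-s\sqrt2$ and $b=r+s\sqrt2$ with $r,s\in\Z[i]$, and $c\in\sqrt2\,\Z[i]$. This is a discrete group, with law
\[
(a,b,c)(a',b',c')=\bigl(a+a',\,b+b',\,c+c'+\tfrac12(ab'-a'b)\bigr).
\]
Note that $a=0$ if and only if $b=0$. So in the matrix of the $n$-th power of a non-trivial element, the entry $nc+\frac12n^2ab$ dominates the others. By Proposition \ref{p:eq}(3), applied to the cyclic subgroups, $C(\Gamma)$ lies in the line at infinity.

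Now fix $(z,w)\in\C^2$. Put $a_n=(1+\sqrt2)^n$ and $b_n=(1-\sqrt2)^n$, and choose $c_n$ so that $d_n=a_nw+c_n+\frac12a_nb_n$ stays bounded. The points $(z,w-d_n/a_n)$ and their images under $\gamma_{a_n,b_n,c_n}$ both tend to $(z,w)$. Thus $x\sim x$ for every $x\in\C^2$, and $\Gamma$ has no region. The condition on maximal regions holds vacuously, but $\Lambda(\Gamma)=\PP\neq C(\Gamma)$.

\end{document}
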